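\documentclass[envcountsame,a4paper,12pt]{llncs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\tu}[1]{\overline{#1}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\ESO}{\mathsf{ESO}}
\newcommand{\PFO}{\mathsf{PFO}}
\newcommand{\Dom}[1]{\mathsf{Dom}(#1)}
\newcommand{\rel}[1]{\mathrm{rel}(#1)}
\newcommand{\fst}[1]{\mathrm{pr}_1(#1)}
\newcommand{\dep}[1]{{=}(#1)}
\newcommand{\pdep}[4]{{=}(#1,#2\,/\,#3,#4)}
\newcommand{\pdeps}{\mathrm{pdep}}
\newcommand{\pinds}{\mathrm{pind}}
\newcommand{\incs}{\mathrm{inc}}

\title{A Direct Proof that Polyteam Logics Capture\\ Existential Second-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Polyteam semantics evaluates a formula on several teams at once. Hannula,
Kontinen and Virtema proved that poly-independence logic defines exactly the
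properties of polyteams expressible in existential second-order logic ($\ESO$),
and that poly-dependence logic defines exactly the downwards closed ones among
them. We give a short, self-contained proof of both results. Each second-order
variable is stored in a team of its own, where a poly-dependence atom can read
it. The first-order part of an $\ESO$-sentence is then translated literal by
literal. The proof uses no Skolem normal form and no earlier theorem of team
semantics.
\end{abstract}

\section{Introduction}

Logics of dependence and independence are interpreted on sets of assignments,
called teams \cite{hodges97,vaananen07,gradel13}. A team is essentially a
relation, so these logics can be compared with existential second-order logic.
On non-empty teams, dependence logic defines the downwards closed $\ESO$
properties \cite{kontinenv09} and independence logic defines all $\ESO$
properties \cite{galliani12}. To model databases with several tables, Hannula,
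Kontinen and Virtema \cite{hkv} introduced \emph{polyteams}, which contain one
team for each sort of variables. Their main result extends both
characterisations to this setting \cite[Section~5.2]{hkv}. Recent work on
polyteams still refers to their article for the proof \cite{lemaguet}.

That proof rests on the theory of single teams. An $\ESO$-sentence is first
brought into a Skolem normal form in which every function symbol always occurs
with the same tuple of arguments. The constructions of
\cite{kontinenv09,galliani12} are then adapted, and the exclusion atoms that
arise are eliminated. For the converse, polyteam logics are simulated in
independence logic, which is in turn translated to $\ESO$.

The earlier work closest to ours is R\"onnholm's translation of $\ESO$ into
inclusion-exclusion logic \cite{ronnholm18}. He avoids Skolemisation by keeping
the quantified relations in columns of the team and replacing the literals that
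mention them by dependency atoms. The difficulty is that a disjunction splits
the team, and the stored relations with it. He therefore constructs a term
value preserving disjunction. This connective is not downwards closed, and for
sentences of exclusion logic he develops a further set of unifying operators
\cite{ronnholm19}.

Our observation is that with polyteams this difficulty does not arise. If one
team is the graph of a function $f$, then a poly-dependence atom that refers to
it from another team says just $y=f(\tu u)$, row by row. Quantifiers and local
disjunctions of the second team leave the first untouched. So the usual
argument that first-order formulae are evaluated row by row applies unchanged,
and neither a Skolem normal form nor a new connective is needed. One formula
then gives both characterisations.

Section~\ref{sec:semantics} recalls the definitions. Section~\ref{sec:functions}
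turns the observation into a lemma, and Section~\ref{sec:expr} proves the
theorem. Section~\ref{sec:team} is a supplement, which shows that the additional
teams can be dispensed with and recovers the results for single teams.

\section{Polyteam semantics}\label{sec:semantics}

We first fix the notation. All polyteam notions in this section are from
\cite{hkv}.

\subsection{Polyteams and poly-dependencies}

Structures $\A$ are relational and have a non-empty domain $A$. Every variable
has a \emph{sort} $i\in\{1,2,\dots\}$, and there are infinitely many variables
of each sort. The variables of a tuple have a common sort, and $\fst{\tu u}$ is
the first entry of $\tu u$. A \emph{team} $X$ is a set of assignments into $A$
with a common finite domain $\Dom X$. We put
$X(\tu u):=\{s(\tu u)\mid s\in X\}$. A \emph{polyteam} $\tu X$ has, for each
sort $i$, a team $X_i$ whose variables are of sort $i$. As in \cite{hkv}, the
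notation $(X_1,\dots,X_n)$ stands for the polyteam whose remaining coordinates
are $\{\emptyset\}$, the team containing only the empty assignment.

\begin{definition}[Poly-atoms]
With superscripts indicating sorts, the following atoms are satisfied by $\tu X$
under the stated conditions.
\begin{itemize}
\item Poly-dependence $\pdep{\tu x^i}{\tu y^i}{\tu u^j}{\tu v^j}$: whenever
$s\in X_i$, $s'\in X_j$ and $s(\tu x^i)=s'(\tu u^j)$, also
$s(\tu y^i)=s'(\tu v^j)$.
\item Poly-inclusion $\tu x^i\subseteq\tu u^j$: we have
$X_i(\tu x^i)\subseteq X_j(\tu u^j)$.
\item Poly-independence
$\tu y^i/\tu v^k\perp_{\tu x^i,\tu a^j/\tu u^k}\tu b^j/\tu w^k$: whenever
$s\in X_i$, $s'\in X_j$ and $s(\tu x^i)=s'(\tu a^j)$, some $s''\in X_k$
satisfies $s''(\tu u^k\tu v^k)=s(\tu x^i\tu y^i)$ and
$s''(\tu w^k)=s'(\tu b^j)$.
\end{itemize}
\end{definition}
Within a single sort, the only primitive poly-dependence atoms are the ordinary
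dependence atoms $\dep{\tu x,\tu y}:=\pdep{\tu x}{\tu y}{\tu x}{\tu y}$.

\subsection{Syntax and semantics}

Formulae of $\PFO$ are built from first-order literals, each of a single sort,
by $\land$, global disjunction $\lor$, local disjunctions $\lor^j$, $\exists$
and $\forall$. Adding poly-dependence atoms gives $\PFO(\pdeps)$, and adding
poly-independence atoms gives $\PFO(\pinds)$. The logic $\PFO(\pdeps,\incs)$
extends $\PFO(\pdeps)$ by the inclusion atoms whose two sides have the same
sort.

\begin{definition}[Lax semantics]
Write $\tu X[Y/X_j]$ for $\tu X$ with its $j$th team replaced by $Y$, and let
$x$ have sort $j$. In a structure $\A$, the polyteam $\tu X$ satisfies
\begin{itemize}
\item a literal of sort $j$ if every $s\in X_j$ satisfies it;
\item $\psi\land\chi$ if it satisfies $\psi$ and $\chi$;
\item $\psi\lor\chi$ if it is the coordinatewise union of a polyteam satisfying
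$\psi$ and one satisfying $\chi$;
\item $\psi\lor^j\chi$ if $X_j=Y\cup Z$ for some $Y,Z$ such that $\tu X[Y/X_j]$
satisfies $\psi$ and $\tu X[Z/X_j]$ satisfies $\chi$;
\item $\exists x\,\psi$ if $\tu X[X_j[F/x]/X_j]$ satisfies $\psi$ for some
$F\colon X_j\to\mathcal P(A)\setminus\{\emptyset\}$, where
$X_j[F/x]:=\{s(a/x)\mid s\in X_j,\ a\in F(s)\}$;
\item $\forall x\,\psi$ if the same holds for the function $F$ with constant
value $A$.
\end{itemize}
\end{definition}
We write $\A\models_{\tu X}\psi$ for this relation and $\models_s$ for Tarskian
satisfaction. An $\ESO$-sentence is a first-order sentence preceded by
existential quantifiers over relations. Relation symbols have positive arity
unless stated otherwise. This loses nothing: a quantified function can be
replaced by its graph, and a quantified nullary relation by a disjunction over
its two truth values.

\section{From teams to functions}\label{sec:functions}

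We now explain how a relation is stored in one team and read from another. A
function $f\colon A^r\to A$ \emph{codes} the relation
\[
[f]:=\{\tu a\in A^r\mid f(\tu a)=\fst{\tu a}\}.
\]
If $|A|\ge2$, every relation has a code. If $|A|=1$, the full relation has one.
So in every structure \emph{all non-empty relations have codes}.

Fix $n\geq 1$ and relation symbols $R_1,\dots,R_m$ outside the vocabulary of
$\A$. For each $k\le m$ choose distinct variables $\tu p_k,q_k$ of sort $n+k$,
where $|\tu p_k|$ is the arity of $R_k$. A polyteam $\tu Y$ \emph{stores} the
functions $\tu f=(f_1,\dots,f_m)$ if $Y_{n+k}(\tu p_kq_k)$ is the graph of
$f_k$ for every $k$.

Let $\theta$ be a first-order formula in negation normal form whose variables
all have one sort $j\notin\{n+1,\dots,n+m\}$. We obtain
$\theta^+\in\PFO(\pdeps)$ by changing every $\lor$ to $\lor^j$ and replacing
\begin{align*}
R_k(\tu u)&\quad\text{by}\quad \pdep{\tu u}{\fst{\tu u}}{\tu p_k}{q_k},\\
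\neg R_k(\tu u)&\quad\text{by}\quad
\exists y\,\big(\pdep{\tu u}{y}{\tu p_k}{q_k}\land y\neq\fst{\tu u}\big),
\end{align*}
where $y$ is a new variable of sort $j$.

\begin{lemma}\label{lem:flat}
If $\tu Y$ stores $\tu f$ and $\Dom{Y_j}$ contains the free variables of
$\theta$, then
\[
\A\models_{\tu Y}\theta^+\ \Leftrightarrow\
(\A,[f_1],\dots,[f_m])\models_s\theta\text{ for all }s\in Y_j.
\]
\end{lemma}
\begin{proof}
We use induction on $\theta$. Since $Y_{n+k}(\tu p_kq_k)$ is the graph of
$f_k$, for any variables $\tu u,v$ of $Y_j$ we have
\begin{equation}\label{eq:read}
\A\models_{\tu Y}\pdep{\tu u}{v}{\tu p_k}{q_k}\ \Leftrightarrow\
s(v)=f_k(s(\tu u))\text{ for all }s\in Y_j.
\end{equation}
With $v=\fst{\tu u}$ this is the claim for $R_k(\tu u)$. In the translation of
$\neg R_k(\tu u)$, the atom holds exactly for the choice
$F(s)=\{f_k(s(\tu u))\}$ of values for $y$. The inequality then says that
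$s(\tu u)\notin[f_k]$ for all $s\in Y_j$. For the other literals the claim
holds by definition.

The connectives and quantifiers of $\theta^+$ change only the $j$th team. Hence
every polyteam they produce still stores $\tu f$, and the induction hypothesis
applies to it. The cases of $\land$ and $\forall$ are immediate. For
$\theta_1\lor\theta_2$, the team $Y_j$ is the union of a set of assignments
satisfying $\theta_1$ and a set of assignments satisfying $\theta_2$ iff each
of its members satisfies $\theta_1$ or $\theta_2$. For $\exists x\,\theta_1$,
some $Y_j[F/x]$ consists of assignments satisfying $\theta_1$ iff each
$s\in Y_j$ has a witness for $x$; from right to left, let $F(s)$ be the set of
all witnesses. \qed
\end{proof}

\section{Expressiveness}\label{sec:expr}

We can now state and prove the theorem. For $i=1,\dots,n$ let $\tu x^i$ be a
tuple of distinct variables of sort $i$ whose length is the arity of $R_i$. For
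a team $X_i$ with domain $\tu x^i$ put $\rel{X_i}:=X_i(\tu x^i)$. We say that a
formula $\phi(\tu x^1,\dots,\tu x^n)$ and a sentence $\Phi(R_1,\dots,R_n)$
\emph{correspond} if
\[
\A\models_{(X_1,\dots,X_n)}\phi\ \Leftrightarrow\
(\A,\rel{X_1},\dots,\rel{X_n})\models\Phi
\]
for all structures $\A$ and all non-empty teams $X_i$ with domain $\tu x^i$.
The sentence $\Phi$ is \emph{downwards closed} if it stays true when
$R_1,\dots,R_n$ are replaced by subsets.

\begin{theorem}[\cite{hkv}]\label{thm:main}
The following hold.
\begin{enumerate}[(1)]
\item Every $\ESO$-sentence $\Phi(R_1,\dots,R_n)$ corresponds to a formula of
$\PFO(\pdeps,\incs)$ and to a formula of $\PFO(\pinds)$. Conversely, every
formula $\phi(\tu x^1,\dots,\tu x^n)$ of either logic corresponds to an
$\ESO$-sentence.
\item Every downwards closed $\ESO$-sentence $\Phi(R_1,\dots,R_n)$ corresponds
to a formula of $\PFO(\pdeps)$. Conversely, every formula
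$\phi(\tu x^1,\dots,\tu x^n)$ of this logic corresponds to a downwards closed
$\ESO$-sentence.
\end{enumerate}
\end{theorem}

\subsection{From $\ESO$ to polyteam logics}\label{sec:lower}

The formula below guesses codes for all the relations, checks the first-order
part of $\Phi$, and compares the first $n$ guesses with the given teams. The
two comparisons are adapted from \cite{kontinenv09,galliani12,hkv}, and a
reduction to non-empty witnesses is also made in \cite{ronnholm18}. Guessing a
relation in an otherwise unused sort appears in the data exchange example of
\cite[Section~3.3]{hkv}.

\begin{proof}[of Theorem~\ref{thm:main}, first direction]
Write $\Phi=\exists R_{n+1}\dots\exists R_m\,\theta$ with $\theta$ first-order.
We may assume that whenever $\Phi$ holds, it has non-empty witnesses. To
arrange this, replace $\theta$ by $\theta\lor\theta[\bot/R_k]$ for
$k=n+1,\dots,m$ in turn, where $\theta[\bot/R_k]$ has a false formula in place
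of each atom $R_k(\tu u)$. Take $\theta$ in negation normal form, with
variables of sort $n+m+1$. Define
\[
\phi:=\forall\tu p_1\exists q_1\dots\forall\tu p_m\exists q_m
\Big(\bigwedge_{k=1}^m\dep{\tu p_k,q_k}\ \land\ \theta^+\ \land\
\bigwedge_{i=1}^n R_i(\tu x^i)^+\ \land\ \bigwedge_{i=1}^n\delta_i\Big),
\]
where, with new distinct variables $\tu w^i$ of sort $i$,
\[
\delta_i:=\forall\tu w^i\,\big((\neg R_i(\tu w^i))^+\lor^i
\tu w^i\subseteq\tu x^i\big).
\]
Let $\phi^\downarrow$ be $\phi$ without the conjuncts $\delta_i$. Then
$\phi\in\PFO(\pdeps,\incs)$ and $\phi^\downarrow\in\PFO(\pdeps)$.

Evaluate these formulae on $(X_1,\dots,X_n)$. The team of sort $n+k$ is
initially $\{\emptyset\}$. The teams that $\forall\tu p_k\exists q_k$ produces
from it and that satisfy $\dep{\tu p_k,q_k}$ are exactly the graphs of total
functions. So the prefix and the dependence atoms amount to choosing functions
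$\tu f$ and storing them, with all other teams unchanged. On the resulting
polyteam,
\begin{enumerate}[(a)]
\item $\theta^+$ holds iff $(\A,[f_1],\dots,[f_m])\models\theta$;
\item $R_i(\tu x^i)^+$ holds iff $\rel{X_i}\subseteq[f_i]$;
\item $\delta_i$ holds iff $[f_i]\subseteq\rel{X_i}$.
\end{enumerate}
Items (a) and (b) are Lemma~\ref{lem:flat}, applied to the team $\{\emptyset\}$
of sort $n+m+1$ and to $X_i$.

For (c), let $W$ be the team that $\forall\tu w^i$ produces from $X_i$, and let
$Z:=\{t\in W\mid t(\tu w^i)\in[f_i]\}$. As $X_i\neq\emptyset$, we have
$Z(\tu w^i)=[f_i]$. By Lemma~\ref{lem:flat}, the left disjunct of $\delta_i$
holds on exactly those subteams of $W$ that are disjoint from $Z$. So if
$\delta_i$ holds, the inclusion atom holds on some $Z'$ with
$Z\subseteq Z'\subseteq W$, and
\[
[f_i]\subseteq Z'(\tu w^i)\subseteq Z'(\tu x^i)\subseteq\rel{X_i}.
\]
Conversely, if $[f_i]\subseteq\rel{X_i}$, split $W$ into $W\setminus Z$ and
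$Z$. Each $\tu a\in[f_i]$ equals $s(\tu x^i)$ for some $s\in X_i$, and
$s(\tu a/\tu w^i)\in Z$. Hence $Z$ satisfies the inclusion atom. This proves
(c).

Thus $\phi$ holds iff $(\A,[f_1],\dots,[f_m])\models\theta$ for some $\tu f$
with $[f_i]=\rel{X_i}$ for all $i\le n$. Since all non-empty relations have
codes, this is equivalent to $(\A,\rel{X_1},\dots,\rel{X_n})\models\Phi$.
Likewise, $\phi^\downarrow$ holds iff $(\A,S_1,\dots,S_n)\models\Phi$ for some
relations $S_i\supseteq\rel{X_i}$. Hence $\phi$ corresponds to $\Phi$, and so
does $\phi^\downarrow$ if $\Phi$ is downwards closed.

Finally, both kinds of dependency atoms in $\phi$ are special cases of
poly-independence atoms, as noted in \cite{hkv}. On every polyteam,
\[
\pdep{\tu x}{\tu y}{\tu u}{\tu v}\ \equiv\
\tu y/\tu y\perp_{\tu x,\tu u/\tu x}\tu v/\tu y
\qquad\text{and}\qquad
\tu w\subseteq\tu x\ \equiv\
\tu w/\tu x\perp_{\tu w,\tu w/\tu x}\tu w/\tu x .
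\]
In the first equivalence, any witness $s''$ gives
$s(\tu y)=s''(\tu y)=s'(\tu v)$, and if $s(\tu y)=s'(\tu v)$ then $s''=s$ is a
witness. In the second, the independence atom asks precisely that each $s$ have
an $s''$ with $s''(\tu x)=s(\tu w)$. So $\phi$ can be written in
$\PFO(\pinds)$. \qed
\end{proof}

\begin{remark}
On structures with at least two elements every relation has a code, so the
reduction to non-empty witnesses can be skipped. On such structures the teams
$X_i$ may even be empty in the case of $\phi^\downarrow$, because (a) and (b)
do not use $X_i\neq\emptyset$. The same is true for $\PFO(\pinds)$ if
$\delta_i$ is replaced by
$q_i\neq\fst{\tu p_i}\lor^{n+i}\tu p_i\subseteq\tu x^i$, which expresses
$[f_i]\subseteq\rel{X_i}$ for every $X_i$.
\end{remark}

\subsection{From polyteam logics to $\ESO$}

For the converse it is enough to write down the truth definition. This is the
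standard argument for single teams \cite{vaananen07}, with one relation symbol
for each sort.

\begin{proof}[of Theorem~\ref{thm:main}, second direction]
Let $I$ be a finite set containing $1,\dots,n$ and all sorts mentioned in
$\phi$. Consider a subformula $\psi$ of $\phi$ and tuples $\tu d^i$
($i\in I$) of distinct variables that include its free variables. We construct
an $\ESO$-sentence $\Psi$ with relation symbols $T_i$ of arity
$|\tu d^i|\ge0$ such that
\[
\A\models_{\tu Y}\psi\ \Leftrightarrow\
\big(\A,(Y_i(\tu d^i))_{i\in I}\big)\models\Psi
\]
for every polyteam $\tu Y$ with $\Dom{Y_i}=\tu d^i$ for $i\in I$.

The truth conditions of literals and poly-atoms are first-order in the $T_i$.
For $\psi_1\land\psi_2$ take $\Psi_1\land\Psi_2$, and for $\psi_1\lor^j\psi_2$
take
\[
\exists U\exists V\,\big(T_j=U\cup V\land\Psi_1[U/T_j]\land\Psi_2[V/T_j]\big).
\]
For $\psi_1\lor\psi_2$ split all $T_j$ with $j\in I$ in this way at once. By
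the induction hypothesis, the other coordinates do not affect the disjuncts.
For a quantified variable $x$ of sort $j$, let $\tu z$ list the variables of
$\tu d^j$ other than $x$, and let $\Psi_1$ translate $\psi_1$ with $\tu zx$ as
the $j$th domain. For $\exists x\,\psi_1$ and $\forall x\,\psi_1$ take,
respectively,
\begin{align*}
&\exists U\,\Big(\forall\tu z\,\big(\exists x\,U(\tu z,x)\leftrightarrow
 \exists x\,T_j(\tu d^j)\big)\land\Psi_1[U/T_j]\Big),\\
&\exists U\,\Big(\forall\tu z\,\forall x\,\big(U(\tu z,x)\leftrightarrow
 \exists x\,T_j(\tu d^j)\big)\land\Psi_1[U/T_j]\Big).
\end{align*}
The first is correct because a team $Y'$ with domain $\tu zx$ has the form
$Y_j[F/x]$ iff $Y'(\tu z)=Y_j(\tu z)$; from right to left, take
$F(s)=\{a\mid s(a/x)\in Y'\}$. The second describes $Y_j[F/x]$ for $F$
constantly $A$. In all cases the second-order quantifiers move to the front
after renaming.

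Apply this to $\phi$, with $\tu d^i=\tu x^i$ for $i\le n$. For $i>n$ take
$\tu d^i$ empty and replace $T_i$ by a true sentence, since
$X_i=\{\emptyset\}$. The resulting sentence $\Phi$ corresponds to $\phi$, and
the equivalence holds also when some of $X_1,\dots,X_n$ are empty.

If $\phi\in\PFO(\pdeps)$, its truth is preserved when teams are replaced by
subteams. This follows by induction: literals and poly-dependence atoms have
universal truth conditions, and splits and functions $F$ can be restricted to
subteams. Hence $\Phi$ is downwards closed. \qed
\end{proof}

\section{Relationship to team semantics}\label{sec:team}

The proof of Theorem~\ref{thm:main} is complete. Its formulae have bound
variables of sorts greater than $n$, which the theorem permits but which the
formulae of \cite{hkv} avoid. We add that they can be avoided here too, by
choosing the functions after the quantifiers of $\theta$. The clause
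$\tu t\neq\tu p_k\lor y=q_k$ below is the familiar device for aligning the
arguments of Skolem functions \cite{vaananen07}.

\begin{proposition}\label{prop:sorts}
In both parts of Theorem~\ref{thm:main}, the formula corresponding to $\Phi$
can be chosen to mention only the sorts $1,\dots,n$.
\end{proposition}
\begin{proof}
Prepare $\Phi$ as in Section~\ref{sec:lower}, but write $\theta$ in prenex form
$Q\tu u\,\theta_0$ with new variables $\tu u$ of sort $1$. List the atoms of
$\theta_0$ that contain one of $R_1,\dots,R_m$ as $R_{k_l}(\tu t_l)$. Obtain
$\theta_1$ by replacing each of them by $y_l=\fst{\tu t_l}$, with a new
variable $y_l$ of sort $1$. For all functions $\tu f$,
\begin{equation}\label{eq:prenex}
(\A,[f_1],\dots,[f_m])\models\theta\ \Leftrightarrow\
(\A,\tu f)\models Q\tu u\,\exists\tu y\,\eta,
\qquad\text{where }\eta:=\theta_1\land\bigwedge_l y_l=f_{k_l}(\tu t_l).
\end{equation}
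Now take $\tu p_k,q_k$ to be new variables of sort $k$ if $k\le n$, and of sort
$1$ otherwise. Let $\lambda_k(\tu t,y)$ be $\pdep{\tu t}{y}{\tu p_k}{q_k}$ if
$\tu t$ and $\tu p_k$ have different sorts, and
$(\tu t\neq\tu p_k\lor y=q_k)^+$ if they have the same sort. Here
$\tu t\neq\tu p_k$ is a disjunction of inequalities, and on formulae without
the $R_k$ the operation ${}^+$ only makes disjunctions local. Such formulae are
evaluated row by row, by Lemma~\ref{lem:flat} with $m=0$. Consider
\begin{multline*}
Q\tu u\,\exists\tu y\,\forall\tu p_1\exists q_1\dots\forall\tu p_m\exists q_m
\Big(\bigwedge_{k=1}^m\dep{\tu p_k,q_k}\land\theta_1^+\land
\bigwedge_l\lambda_{k_l}(\tu t_l,y_l)\\
\land\bigwedge_{i=1}^n\lambda_i(\tu x^i,\fst{\tu x^i})\land
\bigwedge_{i=1}^n\big(q_i\neq\fst{\tu p_i}\lor^i\tu p_i\subseteq\tu x^i\big)\Big).
\end{multline*}
The prefix $Q\tu u\,\exists\tu y$ turns $X_1$ into a team $X_1'$ with
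$X_1'(\tu x^1)=\rel{X_1}$. Since all teams are non-empty, the remaining
quantifiers and the dependence atoms amount to choosing total functions $\tu f$
and extending each assignment by all values of the tuples $\tu p_k$ of its
sort, with $q_k=f_k(\tu p_k)$.

Each displayed $\lambda_k(\tu t,y)$ then says that $y=f_k(\tu t)$ in every row
of the team of $\tu t$. For different sorts this is \eqref{eq:read}. For equal
sorts it holds because each assignment has an extension with $\tu p_k=\tu t$.
The last conjuncts say that $[f_i]\subseteq\rel{X_i}$, by the argument for (c)
with $\tu p_i$ in place of $\tu w^i$.

So the formula holds iff there are functions $\tu f$ with $[f_i]=\rel{X_i}$ for
$i\le n$, and a choice of $X_1'$ all of whose assignments satisfy $\eta$. For
fixed $\tu f$, the quantifier steps in the proof of Lemma~\ref{lem:flat} show
that such an $X_1'$ exists iff every $s\in X_1$ satisfies
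$Q\tu u\,\exists\tu y\,\eta$. As $X_1\neq\emptyset$, this is the right-hand
side of \eqref{eq:prenex}. We conclude as in Section~\ref{sec:lower}, omitting
the last conjuncts for part (2). The passage to poly-independence atoms
introduces no new sorts. \qed
\end{proof}

For $n=1$ the displayed formula belongs to ordinary team semantics. We thus
recover the theorem of Kontinen and V\"a\"an\"anen \cite{kontinenv09}, and
Galliani's theorem \cite{galliani12} in its formulation with dependence and
inclusion atoms.

\section{Conclusion}

We have derived both $\ESO$ characterisations of \cite{hkv} directly from the
definition of polyteam semantics, for all structures including those with one
element. The proof rests on the fact that a spare team can serve as a function
variable, with the poly-dependence atom as function application. It also shows
how little separates the two results. On non-empty teams, poly-dependence atoms
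define the downward closure of any $\ESO$ property, and one inclusion atom for
each team then suffices to define the property itself.

\end{document}
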